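\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Non-uniformity of pro-isomorphic zeta functions]
{Non-uniformity of pro-isomorphic zeta functions for nilpotent groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} The numbers of points modulo prime powers of any projective scheme over $\Z$ are recovered from the pro-isomorphic zeta function of a nilpotent group of class two. In particular, pro-isomorphic zeta functions need not be finitely uniform.
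\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Zeta functions of finitely generated nilpotent groups were introduced by Grunewald, Segal and Smith in \cite{GSS} in order to count subgroups, normal subgroups, and subgroups with the same profinite completion as the whole group. The last of these is called the pro-isomorphic zeta function. Its local factors are integrals over the $p$-adic points of a linear algebraic group, of the kind studied by Tamagawa in \cite{Ta}, Satake in \cite{Sa} and Igusa in \cite{Ig}. Grunewald, Segal and Smith asked whether the local factors of their zeta functions are always given by finitely many rational functions of $p$ and $p^{-s}$. For subgroups and normal subgroups, du Sautoy in \cite{dS1} gave a negative answer by using an elliptic curve, and du Sautoy and Lee in \cite{dSLee} recently did the same for normal subgroups of a free nilpotent group.

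For the pro-isomorphic zeta function, the known results point in the other direction. Du Sautoy and Lubotzky in \cite{dSL} proved uniformity under several assumptions on the automorphism group, and Berman in \cite{Be} extended their method. Explicit formulae were obtained by Berman, Klopsch and Onn in \cite{BKO1} and \cite{BKO2}, by Berman, Glazer and Schein in \cite{BGS} and by Moadim-Lesimcha and Schein in \cite{MS}. Even the group without local functional equations found by Berman and Klopsch in \cite{BK} has uniform local factors for $p>3$. Whether a pro-isomorphic zeta function can fail to be finitely uniform is recorded as unknown in \S 1.1 of \cite{BGS}.

The method of \cite{dS1} does not apply to this problem. There the elliptic curve is a degeneracy locus of the commutator map, whereas the pro-isomorphic zeta function depends only on the automorphism group and its representation. Under the assumptions of \cite{dSL}, the unipotent radical can be integrated out, and what remains is governed by a root system. The closest earlier work is \cite{BKO2}, where a group violating the lifting assumption of \cite{dSL} leads to counting solutions of the congruences $p^\alpha x^2+p^\beta yz\equiv 0 \bmod p^n$. The resulting zeta function is still uniform.

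We place a given projective scheme in the boundary of a commutative algebraic group inside a space of matrices. The integral matrices in this group then correspond to points of the cone over the scheme modulo prime powers (see Lemma \ref{count}). The unipotent part of this group is familiar from equivariant compactifications of vector groups (see \cite{HT} and \cite{FH}). The main step is to realize the group by automorphisms of a nilpotent group without changing its integral matrices (see Proposition \ref{rigid} and Proposition \ref{realize}). Bryant and Groves in \cite{BG} realized arbitrary linear algebraic groups by automorphisms of nilpotent Lie algebras whose class depends on the group. We work in class two and at every prime. The idea of controlling automorphisms through commuting elements goes back at least to Segal in \cite{Seg}.

The following notation is used throughout. A $\mathcal T$-group is a finitely generated torsion-free nilpotent group. The profinite completion of a group $\Gamma$ is denoted by $\widehat\Gamma$ and its pro-$p$ completion by $\widehat\Gamma_p$. For a module $M$ and a ring $R$, we write $M_R$ for the extension of scalars, and $M_p=M_{\Z_p}$. For a vector space $E$ in characteristic $0$, we denote by $S^2E$ and $\Lambda^2E$ the spaces of symmetric and alternating tensors in $E\otimes E$, and $x\wedge y=x\otimes y-y\otimes x$. Matrices act on column vectors, $|\cdot|_p$ is the usual $p$-adic absolute value, and $\varphi$ is Euler's function.

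\begin{definition} Let $\Gamma$ be a $\mathcal T$-group and $a_n^\wedge(\Gamma)$ be the number of subgroups $\Delta$ of index $n$ in $\Gamma$ with $\widehat\Delta\cong\widehat\Gamma$.

(1) The pro-isomorphic zeta function of $\Gamma$ and its local factors are
$$ \zeta^\wedge_\Gamma(s)=\sum_{n\geq 1}a_n^\wedge(\Gamma)n^{-s}=\prod_p\zeta^\wedge_{\Gamma,p}(s), \ \ \ \ \zeta^\wedge_{\Gamma,p}(s)=\sum_{k\geq 0}a_{p^k}^\w(\Gamma)p^{-ks}. $$

(2) We call $\zeta^\wedge_\Gamma$ finitely uniform if there are $\Psi_1,\dots,\Psi_l\in\Q(x,y)$ such that, for every prime $p$, one has $\zeta^\wedge_{\Gamma,p}(s)=\Psi_i(p,p^{-s})$ for some $i$.
\end{definition}

\begin{definition} Let $H$ be an algebraic subgroup of $\GL_d$ over $\Q$.

(1) The local zeta function of $H$ at $p$ is
$$ Z_{H,p}(s)=\sum_M\,[\Z_p^d:M]^{-s} $$
where $M$ runs over the lattices $h\Z_p^d$ with $h\in H(\Q_p)\cap M_d(\Z_p)$.

(2) We call $H$ quadratic if it is the set of common zeros in $\GL_d$ of some quadratic forms on $M_d$ with rational coefficients.
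\end{definition}

A quadratic group contains the scalar matrices. Linear forms may be allowed among its equations, since they can be replaced by their squares.

Our main theorem shows that every projective scheme occurs.

\begin{thm}\label{main} Let $X$ be a projective scheme over $\Z$. Then there are a $\mathcal T$-group $\Gamma$ of class two and positive integers $a$, $b$, $m$ such that
$$ \zeta^\wedge_{\Gamma,p}(s)=\frac{1}{1-p^mT^2}\Big(1+T+\sum_{k\geq 1}\varphi(p^k)\,\#X(\Z/p^k\Z)\,T^k\Big) \ \ \ \text{with} \ \ \ T=p^{a-bs} $$
for every prime $p$. Moreover, every subgroup $\Delta$ of finite index in $\Gamma$ with $\widehat\Delta\cong\widehat\Gamma$ is isomorphic to $\Gamma$.
\end{thm}

\begin{cor}\label{nonuniform} There is a $\mathcal T$-group $\Gamma$ of class two such that, for every $\Psi\in\Q(x,y)$, the set of primes $p$ with $\zeta^\wedge_{\Gamma,p}(s)=\Psi(p,p^{-s})$ has density zero. In particular, $\zeta^\wedge_\Gamma$ is not finitely uniform.
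\end{cor}

This settles the pro-isomorphic case of the question of Grunewald, Segal and Smith. The class is as small as possible, because $\zeta^\wedge_{\Z^d}(s)=\zeta(s)\zeta(s-1)\cdots\zeta(s-d+1)$. We make no attempt to minimize the Hirsch length.

In \S 2, we recall how pro-isomorphic subgroups are counted in class two. In \S 3, we construct groups of class two with a prescribed group of automorphisms. Theorem \ref{main} and Corollary \ref{nonuniform} are proved in \S 4. In \S 5, we show that the zeta function of any connected linear group containing the scalars comes from a $\mathcal T$-group of class two, up to a change of variable and an explicit factor (see Theorem \ref{general}). The appendix relates our example to the $L$-function of an elliptic curve.

\section{Preliminary on nilpotent groups of class two}

The results of this section are the class two case of Proposition 3.4 and \S 4 in \cite{GSS}. We prove them directly for groups, so that it is clear that no prime has to be excluded.

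Let $V$ be a free $\Z$-module with a basis $x_1,\dots,x_v$ and $K$ be a proper subspace of $\Lambda^2V_\Q$. Write $\beta(x,y)$ for the class of $x\wedge y$ in $\Lambda^2V_\Q/K$. The elements $\beta(x,y)$ with $x,y\in V$ generate a lattice $W$ in this quotient, of rank $w>0$. Let $\gamma: V\times V\rightarrow W$ be the bilinear map with $\gamma(x_i,x_j)=\beta(x_i,x_j)$ for $i<j$ and $\gamma(x_i,x_j)=0$ for $i\geq j$. Define
$$ \Gamma_K=V\times W \ \ \ \text{with} \ \ \ (x,z)(x',z')=(x+x',\,z+z'+\gamma(x,x')). $$
This is a central extension of $V$ by $W$ with commutator map $\beta$. Hence it is a $\mathcal T$-group of class two with commutator subgroup $W$. It has a presentation by $W$ and the elements $\tilde x_i=(x_i,0)$, subject to the relations that $W$ is central and $[\tilde x_i,\tilde x_j]=\beta(x_i,x_j)$.

Let $G_K$ be the stabilizer of $K$ in the algebraic group $\GL(V_\Q)$. It acts on $W_\Q=\Lambda^2V_\Q/K$, and we write $\delta(g)$ for the determinant of $g$ on this space.

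\begin{lem}\label{iso} Let $\Delta$ be a subgroup of finite index in $\Gamma=\Gamma_K$. Let $V'$ be its image in $V$ and $W'=\Delta\cap W$.

(1) One has $\widehat\Delta_p\cong\widehat\Gamma_p$ if and only if $V'_p=gV_p$ and $W'_p=gW_p$ for some $g\in G_K(\Q_p)$.

(2) If $V'=gV$ and $W'=gW$ for some $g\in G_K(\Q)$, then $\Delta\cong\Gamma$.
\end{lem}

\begin{proof} Pro-$p$ completion is exact on finitely generated nilpotent groups. Thus $\widehat\Delta_p$ is a central extension of $V'_p$ by $W'_p$ with commutator map $\beta$, and likewise for $\widehat\Gamma_p$.

Suppose $\widehat\Gamma_p\cong\widehat\Delta_p$. The closed commutator subgroup of $\widehat\Gamma_p$ is $W_p$, and the quotient by it is torsion-free. The closed commutator subgroup of $\widehat\Delta_p$ has finite index in $W'_p$. Since the quotient by it must be torsion-free as well, it equals $W'_p$. Therefore the isomorphism induces isomorphisms $g: V_p\rightarrow V'_p$ and $g': W_p\rightarrow W'_p$ with $g'\beta(x,y)=\beta(gx,gy)$. This means that $g\in G_K(\Q_p)$ and that $g$ acts on $W_{\Q_p}$ by $g'$.

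Conversely, let $g$ be given. Send $\tilde x_i$ to a lift of $gx_i$ in $\widehat\Delta_p$, and $z\in W$ to $gz$. The defining relations of $\Gamma$ are preserved, and one obtains a homomorphism $\widehat\Gamma_p\rightarrow\widehat\Delta_p$. It induces isomorphisms $W_p\rightarrow W'_p$ and $V_p\rightarrow V'_p$, so it is an isomorphism. The same argument without completions proves (2).
\end{proof}

\begin{prop}\label{local} For $\Gamma=\Gamma_K$ and every prime $p$, one has
$$ \zeta^\wedge_{\Gamma,p}(s)=\sum |\det g|_p^{\,s}\,|\delta(g)|_p^{\,s-v} $$
where the sum runs over the distinct lattices $gV_p\subseteq V_p$ with $g\in G_K(\Q_p)$.
\end{prop}

\begin{proof} The profinite completion of a finitely generated nilpotent group is the product of its pro-$q$ completions. Hence a subgroup of $p$-power index is counted by $\zeta^\wedge_{\Gamma,p}$ if and only if it satisfies the condition of Lemma \ref{iso} (1) at $p$.

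A lattice $gV_p\subseteq V_p$ determines the lattice $gW_p\subseteq W_p$, which is spanned by $\beta(gV_p,gV_p)$. They are the completions of unique sublattices $V'\subseteq V$ and $W'\subseteq W$ of $p$-power index, and
$$ [V:V']=|\det g|_p^{-1}, \ \ \ [W:W']=|\delta(g)|_p^{-1}, \ \ \ \beta(V',V')\subseteq W'. $$
Let $P$ be the inverse image of $V'$ in $\Gamma$. Then $P/W'$ is abelian, and it is an extension of the free module $V'$ by $W/W'$. The subgroups $\Delta$ with invariants $(V',W')$ correspond to the complements of $W/W'$ in $P/W'$. Their number is $\#\Hom(V',W/W')=[W:W']^v$, and each has index $[V:V'][W:W']$ in $\Gamma$.
\end{proof}

\section{Groups of class two with prescribed automorphisms}

Let $E$ be a vector space of dimension $e\geq 2$ over $\Q$ and $R_1,\dots,R_t$ be non-zero subspaces of $S^2E$, where $t\geq 1$ and repetitions are allowed. In this section, we construct $K$ such that $G_K$ is the common stabilizer of the $R_i$, acting on a direct sum of copies of $E$. It is important that only copies of $E$ occur, because then the integral elements of the group do not change.

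Let $F=\Q^f$ with $f=4t$ and standard basis $e_1,\dots,e_f$. Put
$$ \omega_i=e_{4i-3}\wedge e_{4i-2}+e_{4i-1}\wedge e_{4i} \ \ \ (1\leq i\leq t) \ \ \ \text{and} \ \ \ \Omega=\sum_{i=1}^t\Q\,\omega_i\subset\Lambda^2F. $$
For any field $k\supseteq\Q$, every non-zero element of $\Omega_k$ has rank at least $4$. Therefore it is not of the form $x\wedge y$.

By a frame of $F$ we mean vectors $\varepsilon_0,\dots,\varepsilon_f$ which span $F$ and have sum zero. A frame defines an action of the symmetric group $\mathfrak S_{f+1}$ on $F$ by permuting the $\varepsilon_j$.

\begin{lem}\label{frame} There is a frame of $F$ such that no element $\sigma\neq 1$ of $\mathfrak S_{f+1}$ stabilizes $\Omega$.
\end{lem}

\begin{proof} Start with any frame. An element $\sigma\neq 1$ does not act on $F$ as a scalar. Hence its conjugates in $\GL_f(\overline\Q)$ generate a group containing $\SL_f(\overline\Q)$, which acts irreducibly on $\Lambda^2F_{\overline\Q}$. Since $0\neq\Omega\neq\Lambda^2F$, the condition $h\sigma h^{-1}\Omega=\Omega$ defines a proper closed subset of $\GL_f$. Choose $h\in\GL_f(\Q)$ outside these finitely many subsets and apply it to the frame.
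\end{proof}

Fix such a frame, and let $V_\Q=E\otimes F$. One has the decomposition
\begin{equation}\label{decomp} \Lambda^2V_\Q=(\Lambda^2E\otimes S^2F)\oplus(S^2E\otimes\Lambda^2F). \end{equation}
Write $\varepsilon^2=\varepsilon\otimes\varepsilon$ and define the proper subspace
\begin{equation}\label{K} K=\Big(\bigoplus_{j=0}^f\Lambda^2E\otimes\varepsilon_j^2\Big)\oplus\Big(\bigoplus_{i=1}^tR_i\otimes\omega_i\Big). \end{equation}

\begin{lem}\label{abelian} Let $k\supseteq\Q$ be a field. The subspaces $A\subset V_k$ of dimension $e$ with $\Lambda^2A\subseteq K_k$ are exactly the subspaces $E_k\otimes\varepsilon_j$ for $0\leq j\leq f$.
\end{lem}

\begin{proof} For any $\varepsilon\in F_k$, one has $\Lambda^2(E_k\otimes\varepsilon)=\Lambda^2E_k\otimes\varepsilon^2$. Thus each $E_k\otimes\varepsilon_j$ has the required property.

Conversely, let $A$ be such a subspace. Let $L$ be the field of fractions of the symmetric algebra of $E_k$, which is purely transcendental over $k$. We regard $x=\sum_ix_i\otimes e_i\in V_k$ as the vector $(x_1,\dots,x_f)$ in $F_L=L^f$. The multiplication $E_k\otimes E_k\rightarrow L$ induces a map
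$$ V_k\otimes V_k\longrightarrow F_L\otimes_L F_L . $$
It sends $K_k$ into $\Omega_L$, and it sends $x\wedge y$ to the wedge product of $x$ and $y$ over $L$. For $x,y\in A$, this product lies in $\Omega_L$ and therefore vanishes. Hence any two elements of $A$ are linearly dependent over $L$.

Choose $x\in A$ and an index $i$ with $x_i\neq 0$. Then $y=(y_i/x_i)x$ for all $y\in A$. The linear map $A\rightarrow E_k$ given by $y\mapsto y_i$ is injective, so it is bijective. Since $y_j=(x_j/x_i)y_i$, multiplication by $x_j/x_i$ maps the non-zero finite-dimensional space $E_k$ into itself. It follows that $x_j/x_i$ is algebraic over $k$, and so it belongs to $k$. One concludes that $A=E_k\otimes\varepsilon$ for some non-zero $\varepsilon\in F_k$.

Since $\Lambda^2E_k\neq 0$, the tensor $\varepsilon^2$ is a linear combination of $\varepsilon_0^2,\dots,\varepsilon_f^2$. Write $\varepsilon=\sum_{j=1}^fc_j\varepsilon_j$. As $\varepsilon_0^2=\sum_{j,l\geq 1}\varepsilon_j\otimes\varepsilon_l$, the products $c_jc_l$ with $j\neq l$ all have the same value. If this value is zero, then only one $c_j$ is non-zero and $\varepsilon$ is a multiple of $\varepsilon_j$. Otherwise all $c_j$ are non-zero. They are equal because $f\geq 3$, and $\varepsilon$ is a multiple of $\varepsilon_0$.
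\end{proof}

\begin{prop}\label{rigid} For any field $k\supseteq\Q$, one has
$$ G_K(k)=\{g\otimes 1: \ g\in\GL(E_k), \ \ g(R_i)_k=(R_i)_k \ \text{for} \ 1\leq i\leq t\}. $$
\end{prop}

\begin{proof} The right hand side stabilizes $K_k$. Let $\phi\in G_K(k)$. By Lemma \ref{abelian}, it permutes the subspaces $E_k\otimes\varepsilon_j$. Thus there are $\sigma\in\mathfrak S_{f+1}$ and $g_0,\dots,g_f\in\GL(E_k)$ such that
$$ \phi(x\otimes\varepsilon_j)=g_jx\otimes\sigma\varepsilon_j \ \ \ \text{for all} \ x\in E_k. $$
Summing over $j$ gives $\sum_jg_jx\otimes\sigma\varepsilon_j=0$. The only linear relation among the vectors of a frame is that their sum is zero. Therefore all $g_j$ are equal to one element $g$, and $\phi=g\otimes\sigma$.

In particular, $\phi$ preserves both summands of (\ref{decomp}), and so it stabilizes $\bigoplus_i(R_i)_k\otimes\omega_i$. Since every $R_i$ is non-zero, $\Omega_k$ is the smallest subspace $\Omega'$ of $\Lambda^2F_k$ such that $S^2E_k\otimes\Omega'$ contains this sum. Hence $\sigma$ stabilizes $\Omega$, and $\sigma=1$ by Lemma \ref{frame}. As the $\omega_i$ are linearly independent, $g$ stabilizes each $(R_i)_k$.
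\end{proof}

From now on we take $E=M_d(\Q)$ with $d\geq 2$, and let $\GL_d$ act on $E$ by left multiplication. We say that $R_1,\dots,R_t$ \emph{define} an algebraic subgroup $H$ of $\GL_d$ if their common stabilizer in $\GL(E_k)$ is $H(k)$ for every field $k\supseteq\Q$.

\begin{lem}\label{stab} Every quadratic subgroup $H$ of $\GL_d$ is defined by $d+2$ non-zero subspaces of $S^2E$.
\end{lem}

\begin{proof} For $1\leq j\leq d$, let $E_j$ be the space of matrices which vanish outside the $j$-th column. Let $E_0$ be the space of matrices whose columns are all equal. An element of $\GL(E_k)$ stabilizes $S^2(E_j)_k$ if and only if it stabilizes $(E_j)_k$. If it does so for $1\leq j\leq d$, it acts on the $j$-th column by some $h_j\in\GL_d(k)$. It also stabilizes $(E_0)_k$ exactly when all $h_j$ are equal. Thus $S^2E_0,\dots,S^2E_d$ define $\GL_d$.

Regard quadratic forms $q$ on $E$ as linear forms on $S^2E$, by $\langle q,x\otimes x\rangle=q(x)$. Let $I$ be the space of all quadratic forms vanishing on $H$, and let $R\subseteq S^2E$ be its annihilator. Left multiplication by $H(k)$ stabilizes $I_k$, hence $R_k$. The space $R$ contains $1\otimes 1$, where $1$ is the identity matrix. If $h\in\GL_d(k)$ stabilizes $R_k$, then $h\otimes h\in R_k$. This means that every form in $I$ vanishes at $h$. Since $H$ is quadratic, one has $h\in H(k)$.
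\end{proof}

\begin{prop}\label{realize} Let $H\subseteq\GL_d$ be defined by non-zero subspaces $R_1,\dots,R_t$ of $S^2E$. Assume that some positive power of the character
$$ h\longmapsto\prod_{i=1}^t\det(h\,|\,R_i) $$
of $H$ is a power of $\det h$. Let $V=M_d(\Z)\otimes\Z^f$, let $K$ be given by (\ref{K}) and let $\Gamma=\Gamma_K$. Then
$$ \zeta^\wedge_{\Gamma,p}(s)=Z_{H,p}\Big(\frac{bs-a}{d}\Big) \ \ \ \text{with} \ \ \ a=2vw \ \ \text{and} \ \ b=v+2w $$
for every prime $p$, where $v$ and $w$ are the ranks of $V$ and $W$.
\end{prop}

\begin{proof} By Proposition \ref{rigid}, one has $G_K(\Q_p)=H(\Q_p)$, acting diagonally on $V_{\Q_p}=(\Q_p^d)^{v/d}$. Thus the lattices $hV_p\subseteq V_p$ correspond bijectively to the lattices $h\Z_p^d\subseteq\Z_p^d$. The determinant of $h$ on $V_{\Q_p}$ is $(\det h)^{v/d}$.

The determinants of $h$ on $\Lambda^2V_\Q$ and on $\Lambda^2E$ are powers of $\det h$. By (\ref{K}) and the assumption, there are integers $i>0$ and $j$ with $\delta(h)^i=(\det h)^j$ on $H$. The scalar matrices belong to $H$, and a scalar $\lambda$ acts on $W_\Q$ by $\lambda^2$. Hence $2wi=dj$ and
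$$ |\delta(h)|_p=|\det h|_p^{2w/d}. $$
The term of Proposition \ref{local} attached to $hV_p$ is therefore $|\det h|_p^{(vs+2w(s-v))/d}$, and the result follows.
\end{proof}

\section{Proof of main Theorem \ref{main}}

Let $Q=(Q_1,\dots,Q_r)$ be a system of quadratic forms in $m\geq 1$ variables with integer coefficients, and let $Y\subseteq\mathbb A^m_\Z$ be the closed subscheme defined by $Q$. Put
$$ B(y,z)=Q(y+z)-Q(y)-Q(z) \ \ \ \text{and} \ \ \ d=1+m+r. $$
Let $B_y$ be the $r\times m$ matrix of the linear map $z\mapsto B(y,z)$. Its entries are linear forms in $y$ with integer coefficients. For a vector $y$ with $m$ coordinates, define
$$ u(y)=\begin{pmatrix} 1&0&0\\ y&1_m&0\\ Q(y)&B_y&1_r\end{pmatrix}\in\GL_d. $$
The definition of $B$ gives $u(y)u(y')=u(y+y')$. Therefore the matrices $\lambda u(y)$ with $\lambda\neq 0$ form an algebraic group $H_Q\cong\mathbb G_m\times\mathbb G_a^m$. It consists of the invertible matrices
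$$ \begin{pmatrix} \lambda&0&0\\ x&\lambda 1_m&0\\ z&B_x&\lambda 1_r\end{pmatrix} \ \ \ \text{with} \ \ \ \lambda z=Q(x). $$
Hence $H_Q$ is quadratic. On the boundary $\lambda=0$, the last equation becomes the equation of $Y$.

\begin{lem}\label{count} For every prime $p$, one has
$$ Z_{H_Q,p}(s)=\sum_{k\geq 0}\#Y(\Z/p^k\Z)\,p^{-kds}. $$
\end{lem}

\begin{proof} The matrix $\lambda u(y)$ belongs to $\GL_d(\Z_p)$ if and only if $\lambda\in\Z_p^\times$ and $y\in\Z_p^m$. Thus the lattices in the orbit of $\Z_p^d$ are
\begin{equation}\label{orbit} p^ku(y)\Z_p^d \ \ \ \text{with} \ \ \ k\in\Z \ \ \text{and} \ \ y\in\Q_p^m/\Z_p^m, \end{equation}
and distinct pairs $(k,y)$ give distinct lattices. Such a lattice is contained in $\Z_p^d$ if and only if
$$ k\geq 0, \ \ \ p^ky\in\Z_p^m \ \ \ \text{and} \ \ \ p^kQ(y)\in\Z_p^r. $$
Its index is then $p^{kd}$. The vector $x=p^ky$ is well defined modulo $p^k$, and $p^kQ(y)=p^{-k}Q(x)$. Hence the last condition says that $Q(x)\equiv 0\bmod p^k$.
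\end{proof}

\begin{prop}\label{cone} There are a $\mathcal T$-group $\Gamma$ of class two and positive integers $a$ and $b$ such that
$$ \zeta^\wedge_\Gamma(s)=\sum_{n\geq 1}\#Y(\Z/n\Z)\,n^{a-bs}. $$
Every subgroup counted by this series is isomorphic to $\Gamma$.
\end{prop}

\begin{proof} By Lemma \ref{stab}, the group $H_Q$ is defined by $d+2$ subspaces. Every character of $H_Q$ is a power of $\lambda$, and $\det(\lambda u(y))=\lambda^d$. Thus Proposition \ref{realize} applies. Together with Lemma \ref{count}, it gives
$$ \zeta^\wedge_{\Gamma,p}(s)=\sum_{k\geq 0}\#Y(\Z/p^k\Z)\,p^{k(a-bs)} $$
for every $p$. The formula follows from the Chinese remainder theorem.

Let $\Delta$ be a subgroup of finite index with $\widehat\Delta\cong\widehat\Gamma$, and let $V'$ and $W'$ be as in Lemma \ref{iso}. For each $p$, the lattice $V'_p$ corresponds to a pair $(k_p,y_p)$ as in (\ref{orbit}). This pair is $(0,0)$ for almost all $p$. Since $\Q/\Z=\bigoplus_p\Q_p/\Z_p$, there is $y\in\Q^m$ with image $y_p$ for all $p$. Put
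$$ h=\Big(\prod_pp^{k_p}\Big)u(y)\in H_Q(\Q). $$
Then $V'_p=hV_p$ and $W'_p=hW_p$ for all $p$. Hence $V'=hV$ and $W'=hW$, and $\Delta\cong\Gamma$ by Lemma \ref{iso} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] We first recall that $X$ can be defined by quadrics (compare \cite{Mu}). Embed $X$ in some $\mathbb P^l_\Z$. After multiplying each equation by all monomials of a suitable degree, one can assume that $X$ is defined by forms of a common degree $N\geq 1$. The $N$-th Veronese map is a closed immersion $\mathbb P^l_\Z\rightarrow\mathbb P^{m-1}_\Z$ whose image is defined, as a scheme, by quadratic binomials. Inside this image, $X$ is defined by linear forms. Replace each linear form by its products with all coordinates. Then $X$ is the closed subscheme of $\mathbb P^{m-1}_\Z$ defined by a system $Q$ of quadratic forms.

Let $\Gamma$ be given by Proposition \ref{cone} for this system. Put $N_k=\#Y(\Z/p^k\Z)$, so that $\zeta^\wedge_{\Gamma,p}(s)=\sum_kN_kT^k$ and $N_0=1$. For $k\geq 1$, the number of solutions of $Q(x)\equiv 0\bmod p^k$ with $x\not\equiv 0\bmod p$ is
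$$ P_k=\varphi(p^k)\,\#X(\Z/p^k\Z). $$
Hence $N_1=P_1+1$. For $k\geq 2$, the remaining solutions are $x=pz$, where $z$ is defined modulo $p^{k-1}$ and $Q(z)\equiv 0\bmod p^{k-2}$. Hence $N_k=P_k+p^mN_{k-2}$. One concludes that
$$ (1-p^mT^2)\sum_{k\geq 0}N_kT^k=1+T+\sum_{k\geq 1}P_kT^k $$
as required. The last assertion is part of Proposition \ref{cone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonuniform}] Let $C$ be the elliptic curve $y^2=x^3+x+1$. Its discriminant is $-2^4\cdot 31$. Its $j$-invariant $6912/31$ is not an integer, so $C$ has no complex multiplication. For $p\neq 2,31$, write $\#C(\mathbb F_p)=p+1-t_p$. Then $|t_p|\leq 2\sqrt p$ by Hasse's theorem. By Th\'eor\`eme 20 in \cite{Se}, for each integer $c$ the set of primes with $t_p=c$ has density zero.

Let $X\subset\mathbb P^3_\Z$ be defined by
$$ z_0z_2=z_1^2 \ \ \ \text{and} \ \ \ z_3^2=z_1z_2+z_0z_1+z_0^2. $$
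The open subset $z_0\neq 0$ is the affine curve $y^2=x^3+x+1$. In each fibre, its complement is the smooth point $(0:0:1:0)$. Therefore, for $p\neq 2,31$, the scheme $X$ is smooth of relative dimension one over $\Z_p$ and
$$ \#X(\Z/p^k\Z)=p^{k-1}(p+1-t_p) \ \ \ \text{for} \ k\geq 1. $$
Let $\Gamma$ be the group attached to these two quadrics in the proof of Theorem \ref{main}. Here $m=4$, and summing the geometric series gives
\begin{equation}\label{elliptic} \zeta^\wedge_{\Gamma,p}(s)=\frac{1-(p-1)t_pT-p^2T^2}{(1-p^2T)(1-p^4T^2)} \ \ \ \text{with} \ \ \ T=p^{a-bs} \end{equation}
for $p\neq 2,31$. In particular,
\begin{equation}\label{coeff} a^\wedge_{p^b}(\Gamma)=p^a\big(p^2-(p-1)t_p\big). \end{equation}

Suppose that $\zeta^\wedge_{\Gamma,p}(s)=\Psi(p,p^{-s})$ for all $p$ in an infinite set $\mathcal P$. Expand $\Psi$ as a Laurent series in $y$ over $\Q(x)$. This expansion can be specialized at $x=p$ for all but finitely many $p$. Comparing the coefficients of $y^b$ and using (\ref{coeff}), one obtains $\rho\in\Q(x)$ such that $t_p=\rho(p)$ for all large $p\in\mathcal P$. By Hasse's bound, $\rho$ has no pole at infinity, so $\rho(p)$ has a finite limit. Since $t_p$ is an integer, it is constant for large $p\in\mathcal P$. Hence $\mathcal P$ has density zero.
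\end{proof}

\section{Zeta functions of connected linear groups}

Proposition \ref{local} expresses pro-isomorphic zeta functions through linear groups containing the scalars. In this section, we prove a converse. Du Sautoy in \S 8 of \cite{dS2} realizes the zeta functions of certain quasi-split groups by nilpotent associative rings, without identifying them with zeta functions of groups. We realize the zeta functions of connected groups over $\Q$ by nilpotent groups.

Two assumptions of \S 3 have to be removed. The first one is the assumption on characters in Proposition \ref{realize}. We write $X^*(H)$, additively, for the group of characters of $H$ defined over $\Q$.

\begin{lem}\label{char} Let $H\subseteq\GL_d$ be connected, let $U_1,\dots,U_l$ be the composition factors of the $H$-module $\Q^d$, and let $\chi_i(h)=\det(h\,|\,U_i)$. Then $\chi_1,\dots,\chi_l$ span $X^*(H)\otimes\Q$.
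\end{lem}

\begin{proof} The image $\overline H$ of $H$ in $\prod_i\GL(U_i)$ is connected and reductive. The kernel of $H\rightarrow\overline H$ is unipotent, so $X^*(H)=X^*(\overline H)$. Let $S$ be the maximal split torus in the centre of $\overline H$. Then restriction gives an isomorphism $X^*(\overline H)\otimes\Q\cong X^*(S)\otimes\Q$. The weight spaces of $S$ in $U_i$ are submodules, so $S$ acts on $U_i$ by a single character $\psi_i$. The $\psi_i$ generate $X^*(S)$ because $S$ acts faithfully on $\bigoplus_iU_i$. Since $\chi_i$ restricts to $(\dim U_i)\psi_i$, the result follows.
\end{proof}

\begin{prop}\label{balanced} Let $H\subseteq\GL_d$ be connected and quadratic, with $d\geq 1$. Then there are a $\mathcal T$-group $\Gamma$ of class two and positive rational numbers $\alpha_0$ and $\alpha_1$ such that $\zeta^\wedge_{\Gamma,p}(s)=Z_{H,p}(\alpha_1s-\alpha_0)$ for every prime $p$.
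\end{prop}

\begin{proof} Choose a basis of $\Z^d$ adapted to a composition series. Then each $h\in H$ is block triangular, and its diagonal blocks $h_1,\dots,h_l$ give the action on $U_1,\dots,U_l$. Let $H'\subseteq\GL_{2d}$ be the image of $H$ under
$$ h\longmapsto h'=\diag(h,h_1,\dots,h_l). $$
This map is linear in $h$, so $H'$ is quadratic. The matrix $h'$ is integral if and only if $h$ is, and $\det h'=(\det h)^2$. Hence $Z_{H',p}(s)=Z_{H,p}(2s)$.

Let $E=M_{2d}(\Q)$. By Lemma \ref{stab}, there is a list $\mathcal R$ of non-zero subspaces of $S^2E$ defining $H'$. By Lemma \ref{char}, the sum of their determinant characters is $\sum_ic_i\chi_i$ with $c_i\in\Q$.

Each $U_i$ is a submodule of $\Q^{2d}$. Placing it in the first column, we regard it as a submodule of $E$. Then $S^2U_i$ is a non-zero subspace of $S^2E$ stable under $H'$, with determinant character $(d_i+1)\chi_i$, where $d_i=\dim U_i$.

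Let $D=\prod_i(d_i+1)$. Choose a positive integer $\mu_0$ such that every $\mu_0c_i$ is an integer divisible by $D$. Choose a multiple $M$ of $D$ which exceeds all $\mu_0c_i$, and put
$$ \mu_i=\frac{M-\mu_0c_i}{d_i+1} \ \ \ \text{for} \ \ 1\leq i\leq l. $$
Form a new list from $\mu_0$ copies of $\mathcal R$ and $\mu_i$ copies of $S^2U_i$ for each $i$. It still defines $H'$. The sum of its determinant characters is $M\sum_i\chi_i$, and $2\sum_i\chi_i$ is the determinant of $h'$. Proposition \ref{realize} now applies to $H'$.
\end{proof}

The second assumption is that $H$ is quadratic. It is removed by passing to a tensor power.

\begin{lem}\label{veronese} Let $H\subseteq\GL_d$ be connected and contain the scalars. For $N\geq 1$, let $H_N\subseteq\GL_{d^N}$ be the image of $\mathbb G_m\times H$ under $(\lambda,h)\mapsto\lambda h^{\otimes N}$. Then $H_N$ is connected, and it is quadratic for all large $N$. For every prime $p$, one has
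$$ (1-p^{-d^Ns})\,Z_{H_N,p}(s)=(1-p^{-Nd^Ns})\,Z_{H,p}(Nd^{N-1}s). $$
\end{lem}

\begin{proof} The group $H_N$ is the image of a connected group. The closure of $H$ in $M_d$ is a cone. Hence, for large $N$, the group $H$ is the set of zeros in $\GL_d$ of forms of degree $N$. These are linear forms in $x^{\otimes N}$ for $x\in M_d$. The tensors $\lambda x^{\otimes N}$ form the cone over a Veronese variety in $M_d^{\otimes N}=M_{d^N}$, which is defined by linear and quadratic forms. Since $x^{\otimes N}$ is invertible if and only if $x$ is, $H_N$ is quadratic.

The map $H/\mathbb G_m\rightarrow H_N/\mathbb G_m$ is a bijective homomorphism in characteristic $0$, hence an isomorphism. By Hilbert's Theorem 90, every element of $H_N(\Q_p)$ is of the form $\lambda h^{\otimes N}$ with $\lambda\in\Q_p^\times$ and $h\in H(\Q_p)$.

Call a sublattice of $\Z_p^d$ primitive if it is not contained in $p\Z_p^d$, and likewise in rank $d^N$. Every lattice counted by $Z_{H,p}$ or $Z_{H_N,p}$ is uniquely of the form $p^jM$, where $j\geq 0$ and $M$ is a primitive lattice in the same orbit. Thus $(1-p^{-ds})Z_{H,p}(s)$ and $(1-p^{-d^Ns})Z_{H_N,p}(s)$ are the sums over the primitive lattices.

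The smallest valuation of an entry of $h^{\otimes N}$ is $N$ times the smallest valuation of an entry of $h$. It follows that $M\mapsto M^{\otimes N}$ maps the primitive lattices of the first orbit onto those of the second. This map is injective, since $h^{\otimes N}\in\GL_{d^N}(\Z_p)$ if and only if $h\in\GL_d(\Z_p)$. It raises the index to the power $Nd^{N-1}$, and the formula follows.
\end{proof}

Combining the two steps, one obtains the converse announced above.

\begin{thm}\label{general} Let $H$ be a connected algebraic subgroup of $\GL_d$ over $\Q$ containing the scalars. Then there are a $\mathcal T$-group $\Gamma$ of class two, a positive integer $N$ and positive rational numbers $\alpha_0$ and $\alpha_1$ such that
$$ \zeta^\wedge_{\Gamma,p}(s)=\frac{1-p^{-dz}}{1-p^{-dz/N}}\,Z_{H,p}(z) \ \ \ \text{with} \ \ \ z=\alpha_1s-\alpha_0 $$
for every prime $p$. If $H$ is quadratic, one can take $N=1$.
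\end{thm}

\begin{proof} Choose $N$ such that $H_N$ is quadratic, taking $N=1$ if $H$ is quadratic. Apply Proposition \ref{balanced} to $H_N$ and substitute the formula of Lemma \ref{veronese}.
\end{proof}

\section{Appendix}

The group of Corollary \ref{nonuniform} also shows that the analytic behaviour of a pro-isomorphic zeta function can depend on the $L$-function of an elliptic curve. We keep the notation of the proof of that corollary and put $z=bs-a$. By the modularity theorem in \cite{BCDT}, the function $L(C,s)$ is entire and has a functional equation relating $s$ and $2-s$. The Riemann hypothesis for $L(C,s)$ is therefore equivalent to the absence of zeros with $\re(s)>1$.

\begin{prop} The product
$$ \Phi(z)=\prod_{p\neq 2,31}(1-p^{2-z})(1-p^{4-2z})\,\zeta^\wedge_{\Gamma,p}(s) $$
extends meromorphically to $\re(z)>2$. It is holomorphic there if and only if $L(C,s)$ satisfies the Riemann hypothesis.
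\end{prop}

\begin{proof} By (\ref{elliptic}), the Euler factor of $\Phi(z)L(C,z-1)$ at $p\neq 2,31$ is
$$ \frac{1-(p-1)t_pT-p^2T^2}{1-pt_pT+p^3T^2}=1+\frac{t_pT-(p^2+p^3)T^2}{1-pt_pT+p^3T^2} \ \ \ \text{with} \ \ \ T=p^{-z}. $$
Let $\re(z)>2$. By Hasse's theorem, the denominator has absolute value at least $(1-p^{-1/2})^2$. Hence the product of these factors converges absolutely and locally uniformly. No factor vanishes, because
$$ |(p-1)t_pT+p^2T^2|\leq 2(p-1)p^{-3/2}+p^{-2}<1 $$
for every prime $p\geq 3$. The Euler factors of $L(C,z-1)$ at $2$ and $31$ have neither zeros nor poles in this region. Thus $\Phi(z)L(C,z-1)$ extends to a holomorphic function without zeros on $\re(z)>2$. The poles of $\Phi$ in this region are exactly the zeros of $L(C,z-1)$.
\end{proof}

\end{document}
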